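\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ex}{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}

\title[Quasiconvex regularity by mollification]{Partial regularity for quasiconvex integrands with Orlicz growth by mollification}
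\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Irving's $\eps$-regularity theorem for minimisers of strictly quasiconvex integrals of order $k$ with natural Orlicz growth. The minimiser is compared with its own mollification, and the main tools are Taylor's formula, Jensen's inequality and Plancherel's theorem. The $\nabla_2$-condition is never used, so the theorem holds for every doubling $N$-function. The argument also covers strong local minimisers.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns minimisers of
\begin{equation}\label{eq:functional}
  \mathcal F(w)=\int_\Omega F(\nabla^k w)\dd x
\end{equation}
among maps $w\colon\Omega\to\bb R^N$ on a bounded domain $\Omega\subset\bb R^n$, for integrands that are quasiconvex in the sense of \textsc{Morrey} \cite{Morrey} and \textsc{Meyers} \cite{Meyers}.

Such minimisers can be singular even if $F$ is smooth and uniformly convex \cite{SY}. \textsc{Evans} \cite{Evans} proved that a strict form of quasiconvexity makes them regular outside a closed null set, and \textsc{Acerbi \& Fusco} \cite{AF} removed his growth assumption on $F''$. Subquadratic growth is treated in \cite{CFM}, higher order problems in \cite{Kronz}, and linear growth in \cite{GK19}. For growth given by an $N$-function $\varphi$, the first order case is due to \textsc{Diening, Lengeler, Stroffolini, \& Verde} \cite{DLSV}, under bounds on $F''$. \textsc{Irving} \cite{Irving} then obtained the result for all $k$ without these bounds, assuming that $\varphi$ and its conjugate are both doubling (the $\Delta_2$ and $\nabla_2$ conditions). Our purpose is to give an elementary proof of his theorem.

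\subsection{Hypotheses and main results}

The notation is explained in Sections \ref{sec:notation} and \ref{sec:Nfunctions}. Our assumptions are those of \cite{Irving}, with the $\nabla_2$-condition deleted.

\begin{hyp}\label{hyp:F}
Let $n\ge2$ and $N,k\ge1$, and let $\varphi$ be an $N$-function satisfying the $\Delta_2$-condition. We assume that $F\colon\bb M_k\to\bb R$ has the following properties, for some $K,\nu>0$.
\begin{enumerate}[label=(H\arabic*),start=0]
  \item $F$ is of class $\CC^2$.
  \item\label{H1} $\abs{F(z)}\le K(1+\varphi(\abs z))$ for all $z\in\bb M_k$.
  \item\label{H2} For all $z\in\bb M_k$ and $\xi\in\CC^\infty_c(\bb R^n,\bb R^N)$,
  \[
    \int_{\bb R^n}F(z+\nabla^k\xi)-F(z)\dd x\ge\nu\int_{\bb R^n}\varphi_{1+\abs z}(\abs{\nabla^k\xi})\dd x .
  \]
\end{enumerate}
\end{hyp}

By a \emph{minimiser} we mean a map $u\in\WW^{k,\varphi}(\Omega,\bb R^N)$ such that
\begin{equation}\label{eq:min}
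  \mathcal F(u)\le\mathcal F(u+\xi)
\end{equation}
for every $\xi\in\CC^\infty_c(\Omega,\bb R^N)$.

\begin{thm}[$\eps$-regularity]\label{thm:main}
Assume Hypotheses \ref{hyp:F}. For every $M>0$ and $\alpha\in(0,1)$ there is $\eps>0$, independent of $\Omega$, with the following property. If $u$ is a minimiser of \eqref{eq:functional} and $\B_R(x_0)\subset\Omega$ is a ball with
\begin{equation}\label{eq:small}
  \abs{(\nabla^ku)_{\B_R(x_0)}}\le M,\qquad
  \fint_{\B_R(x_0)}\varphi_{1+M}\big(\abs{\nabla^ku-(\nabla^ku)_{\B_R(x_0)}}\big)\dd x\le\eps,
\end{equation}
then $u\in\CC^{k,\alpha}(\B_{R/2}(x_0),\bb R^N)$.
\end{thm}

The proof in \cite{Irving} compares $u$ with the solution of a linearised Dirichlet problem. It requires Calder\'on--Zygmund estimates up to the boundary in Orlicz spaces, a dual problem, a higher order Lipschitz truncation, and modular Poincar\'e--Sobolev and interpolation inequalities. For $k=1$ and power growth, \textsc{B\"arlin, Gmeineder, Irving, \& Kristensen} \cite{BGIK} dispense with the truncation, but retain the global $\LL^p$ theory and a Poincar\'e--Sobolev inequality. Blow-up proofs such as \cite{CFM} also rest on an inequality of the latter type, as does the recent treatment of linear growth in \cite{ILR}.

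We use none of these tools, and we also avoid hole filling. The comparison map is simply a mollification $u^\rho$ of $u$. Suppose that the excess on $\B_1$ is at most $E$. We prove two estimates.
\begin{itemize}
  \item By minimality and quasiconvexity, the excess of $u$ on $\B_\sigma$ is controlled by $\sigma\sup\abs{\nabla^{k+1}u^\rho}$, up to an error $C\rho\sigma^{-n-1}E$ (Lemma \ref{lem:cacc}).
  \item By the Euler--Lagrange system, $\abs{\nabla^{k+1}u^\rho}\le C\sqrt E$ on $\B_{1/2}$ with $C$ \emph{independent of $\rho$}, once $E$ is small in terms of $\rho$ (Lemma \ref{lem:smooth}).
\end{itemize}
For $\rho=\sigma^{n+3}$ the excess on $\B_\sigma$ is therefore at most $C\sigma^2E$, and the theorem follows by iteration.

The individual ingredients have a history. Smoothing a minimiser to exploit an almost linear equation goes back to \textsc{Schoen \& Simon} \cite{SS} for currents and to \textsc{Anzellotti \& Giaquinta} \cite{AG} for convex integrands; see also \cite{Gmeineder}. Lemma \ref{lem:cacc} is a variant of the Caccioppoli inequality of \cite{Evans}, in which the cut-off acts on the difference between $u$ and a smooth map, as in \textsc{Evans \& Gariepy} \cite{EG}. Selecting a good annulus is \textsc{De Giorgi}'s slicing argument \cite{DeGiorgi}, and smoothing on such annuli appears in \cite{FM,Schmidt}. Our contribution is to combine these ideas so that $\varphi$ enters only through Jensen's inequality and doubling.

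As usual, Theorem \ref{thm:main} implies partial regularity.

\begin{thm}[Partial regularity]\label{thm:partial}
Assume Hypotheses \ref{hyp:F} and let $u$ be a minimiser of \eqref{eq:functional}. Let $\Omega_0$ be the set of $x\in\Omega$ at which
\[
  \limsup_{r\to0}\fint_{\B_r(x)}\abs{\nabla^ku}\dd y<\infty,\qquad
  \lim_{r\to0}\fint_{\B_r(x)}\varphi_{1+\abs{(\nabla^ku)_{\B_r(x)}}}\big(\abs{\nabla^ku-(\nabla^ku)_{\B_r(x)}}\big)\dd y=0 .
\]
Then $\Omega_0$ is open, $\Omega\setminus\Omega_0$ is a null set, and $u\in\CC^{k,\alpha}_{\mathrm{loc}}(\Omega_0,\bb R^N)$ for all $\alpha\in(0,1)$.
\end{thm}

Whether the $\nabla_2$-condition can be dropped is left open in \cite{Irving}, where it is noted that \cite{GK24} covers the case $\varphi(t)\le Ct^q$ with $q<\frac n{n-1}$. The theorems above show that it can be dropped in general.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

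We regard $\bb M_k$ as the space of families $z=(z_\beta)_{\abs\beta=k}$ of vectors in $\bb R^N$, indexed by multi-indices, with inner product $z:y=\sum_\beta z_\beta\cdot y_\beta$. Thus $\nabla^kw=(\D^\beta w)_{\abs\beta=k}$. For $b\in\bb R^N$ and $\omega\in\bb R^n$ put $b\otimes\omega^k=(\omega^\beta b)_{\abs\beta=k}$. These elements span $\bb M_k$, because the monomials $\omega^\beta$ are linearly independent.

We write $\B_r=\B_r(0)$, and $(f)_B=\fint_Bf\dd x$ for the mean of $f$ over $B$. A \emph{cut-off between $\B_s$ and $\B_t$} is a function $\zeta\in\CC_c^\infty(\B_t)$ with $0\le\zeta\le1$, $\zeta=1$ on $\B_s$, and $\abs{\nabla^j\zeta}\le C(n,k)(t-s)^{-j}$ for $j\le k$.

Positive constants $c,C$ may depend on $n,N,k,F,\varphi,\nu$, and on $M$ where it occurs. Any other dependence is indicated. In particular they do not depend on the parameters $\rho,\sigma,m$ below. We write $f\sim g$ if $cf\le g\le Cf$.

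\subsection{$N$-functions}\label{sec:Nfunctions}

An \emph{$N$-function} is a convex function $\varphi\colon[0,\infty)\to[0,\infty)$, vanishing only at $0$, for which $\varphi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. The \emph{$\Delta_2$-condition} reads $\varphi(2t)\le C\varphi(t)$. The space $\WW^{k,\varphi}(\Omega,\bb R^N)$ consists of the $u\in\WW^{k,1}(\Omega,\bb R^N)$ with $\varphi(\abs{\nabla^ju})\in\LL^1(\Omega)$ for $0\le j\le k$. With $\varphi'$ the right derivative, the shifted functions are
\[
  \varphi_a(t)=\int_0^t\frac{\varphi'(\max\{a,s\})}{\max\{a,s\}}\,s\dd s .
\]
The fraction does not depend on $a\in[1,1+M]$ if $s\ge1+M$, and otherwise it lies between $\varphi'(1)/(1+M)$ and $\varphi'(1+M)$. So we may work with the single function $\Phi=2\varphi_1/\varphi'(1)$, which satisfies
\begin{equation}\label{eq:equiv}
  \varphi_a\sim\Phi\quad\text{uniformly for }1\le a\le1+M .
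\end{equation}
It is convex and increasing, and
\[
  \Phi(t)=t^2\quad\text{for }t\le1,\qquad t\le\Phi(t)\sim1+\varphi(t)\quad\text{for }t\ge1 .
\]
Hence $\Phi$ is doubling and $\Phi(s+t)\le C(\Phi(s)+\Phi(t))$. We use these facts without comment. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
  \fint_B\Phi(\abs f)\dd x\le E\le1\quad\Longrightarrow\quad\fint_B\abs f\dd x\le\sqrt E .
\end{equation}

\begin{rem}\label{rem:density}
Both \ref{H2} and \eqref{eq:min} remain true for $\xi\in\WW^{k,1}$ with compact support (in $\bb R^n$ and $\Omega$ respectively) and $\Phi(\abs{\nabla^k\xi})\in\LL^1$. Indeed, let $\xi_i=\theta_i*\xi$ with standard non-negative mollifiers $\theta_i$. Then $\nabla^k\xi_i\to\nabla^k\xi$ almost everywhere, and $\Phi(\abs{\nabla^k\xi_i})\le\theta_i*\Phi(\abs{\nabla^k\xi})$, where the right side converges in $\LL^1$. By \ref{H1} and Vitali's theorem we can pass to the limit in both inequalities.
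\end{rem}

\subsection{Mollification}

Fix $\eta\in\CC_c^\infty(\B_{1/2})$ such that $\int\eta P\dd y=P(0)$ for all polynomials $P$ of degree at most $k$. To find one, take a bump function $\theta\ge0$, let the polynomial $Q$ represent $P\mapsto P(0)$ in the inner product $\int\theta PQ\dd y$, and put $\eta=\theta Q$. We define
\[
  w^\rho(x)=\int\eta(y)\,w(x-\rho y)\dd y,\qquad
  S_\rho g(x)=\int_0^1\fint_{\B_{t\rho}(x)}g(y)\dd y\dd t .
\]
Then $P^\rho=P$ for polynomials of degree at most $k$. The operator $S_\rho$ is convolution with a probability density on $\B_\rho$. So for $g\ge0$ and convex $\psi\ge0$, Jensen's inequality and Fubini's theorem give
\begin{equation}\label{eq:S}
  \int_{\B_r}\psi(S_\rho g)\dd x\le\int_{\B_{r+\rho}}\psi(g)\dd x .
\end{equation}

\begin{lem}\label{lem:moll}
Let $w\in\WW^{k,1}(\B_{s+2\rho},\bb R^N)$ and let $\zeta$ be a cut-off between $\B_s$ and $\B_{s+\rho}$. Then
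\[
  \abs{\nabla^k(\zeta(w-w^\rho))}\le\abs{\nabla^kw}+CS_\rho\abs{\nabla^kw}\quad\text{almost everywhere in }\B_{s+\rho}.
\]
\end{lem}

\begin{proof}
By approximation in $\WW^{k,1}$ we may assume that $w$ is smooth. For $j<k$, expand $\nabla^jw(x-\rho y)$ in $y$ to order $k-j-1$. When $\abs y\le1$ the remainder is bounded by $C\rho^{k-j}\int_0^1\abs{\nabla^kw(x-t\rho y)}\dd t$, and integrating the Taylor polynomial against $\eta$ returns $\nabla^jw(x)$. Hence
\[
  \abs{\nabla^j(w-w^\rho)}\le C\rho^{k-j}S_\rho\abs{\nabla^kw}\qquad(0\le j<k).
\]
Also $\abs{\nabla^kw^\rho(x)}\le C\fint_{\B_{\rho/2}(x)}\abs{\nabla^kw}\dd y\le CS_\rho\abs{\nabla^kw}(x)$. Now apply the Leibniz rule.
\end{proof}

\subsection{Linear elliptic estimates}

Let $\bb A$ be a symmetric linear map on $\bb M_k$ with
\begin{equation}\label{eq:LH}
  \abs{\bb A}\le\Lambda,\qquad
  \bb A(b\otimes\omega^k):(b\otimes\omega^k)\ge\lambda\abs b^2\abs\omega^{2k}\quad\text{for all }b\in\bb R^N,\ \omega\in\bb R^n,
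\end{equation}
where $\lambda>0$, and put $Lv=\sum_{\abs\beta=k}\D^\beta(\bb A\nabla^kv)_\beta$. We need only a crude interior bound for smooth maps. It is classical (compare \cite[Section 5.11]{Taylor}), and we include the proof.

\begin{lem}\label{lem:linear}
There is $C=C(n,N,k,\lambda,\Lambda)$ such that every smooth $v\colon\overline{\B}_{3/4}\to\bb R^N$ satisfies
\[
  \norm v_{\CC^1(\B_{1/2})}\le C\big(\norm v_{\LL^1(\B_{3/4})}+\norm{Lv}_{\CC^n(\B_{3/4})}\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:LH} the symbol of $(-1)^kL$ is a symmetric matrix bounded below by $\lambda\abs\omega^{2k}$. For integers $-n<s\le n+1$ and $f\in\CC_c^\infty(\bb R^n,\bb R^N)$, Plancherel's theorem therefore gives
\[
  \norm f_{\HH^s}\le C\big(\norm{Lf}_{\HH^{s-2k}}+\norm f_{\HH^{s-1}}\big).
\]
Choose $\chi_{n+1},\chi_n,\dots,\chi_{-n}\in\CC_c^\infty(\B_{3/4})$ with $\chi_{n+1}=1$ on $\B_{1/2}$ and $\chi_{s-1}=1$ near the support of $\chi_s$. Then $L(\chi_sv)-\chi_sLv$ is obtained by applying to $\chi_{s-1}v$ a differential operator of order at most $2k-1$ with coefficients in $\CC_c^\infty$. Taking $f=\chi_sv$ we get
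\[
  \norm{\chi_sv}_{\HH^s}\le C\big(\norm{Lv}_{\CC^n(\B_{3/4})}+\norm{\chi_{s-1}v}_{\HH^{s-1}}\big).
\]
Chain these inequalities, and use the embeddings $\HH^{n+1}\subset\CC^1$ and $\LL^1\subset\HH^{-n}$.
\end{proof}

\section{Proof of the regularity theorem}

Hypotheses \ref{hyp:F} are in force from now on. As in \cite{AF} we use the shifted integrand
\[
  F_z(y)=F(z+y)-F(z)-F'(z):y ,
\]
and we first verify its standard properties.

\begin{lem}\label{lem:F}
The following hold uniformly for $\abs z\le M$.
\begin{enumerate}[label=(\alph*)]
  \item\label{Fa} $\abs{F_z(y)}\le C\Phi(\abs y)$, and $\int F_z(\nabla^k\xi)\dd x\ge c\int\Phi(\abs{\nabla^k\xi})\dd x$ for $\xi$ as in Remark \ref{rem:density}.
  \item\label{Fb} $\bb A=F''(z)$ satisfies \eqref{eq:LH} with $\lambda=c$ and $\Lambda=C$.
  \item\label{Fc} For each $\tau>0$ we have $\abs{F''(z)y-F_z'(y)}\le\tau\abs y+C_\tau\Phi(\abs y)$.
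\end{enumerate}
Moreover, every minimiser $u$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:EL}
  \sum_{\abs\beta=k}\D^\beta\big(F'(\nabla^ku)\big)_\beta=0\quad\text{in }\Omega .
\end{equation}
\end{lem}

\begin{proof}
The first bound in \ref{Fa} follows from Taylor's formula if $\abs y\le1$ and from \ref{H1} if $\abs y\ge1$. The second follows from \ref{H2} and \eqref{eq:equiv}, since $\int\nabla^k\xi\dd x=0$.

Apply this to $t\xi$ with $\xi\in\CC_c^\infty$, divide by $t^2$ and let $t\to0$. We obtain $\int F''(z)\nabla^k\xi:\nabla^k\xi\dd x\ge c\int\abs{\nabla^k\xi}^2\dd x$. Taking $\xi(x)=j^{-k}\theta(x)\cos(j\,\omega\cdot x)\,b$ with a bump function $\theta$ and letting $j\to\infty$ gives \ref{Fb}.

As $M$ is arbitrary, \ref{Fb} shows that $F$ is convex along every line with direction $e=b\otimes\omega^k$. So $\abs{F'(y):e}\le\max_\pm\abs{F(y\pm e)-F(y)}$. Letting $e$ run through a basis of $\bb M_k$ and using \ref{H1}, we find
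\begin{equation}\label{eq:Fprime}
  \abs{F'(y)}\le C(1+\varphi(\abs y)).
\end{equation}
By the local uniform continuity of $F''$, there is $r_\tau>0$ such that the left side of \ref{Fc} is at most $\tau\abs y$ for $\abs y\le r_\tau$. For $\abs y\ge r_\tau$ it is at most $C_\tau\Phi(\abs y)$ by \eqref{eq:Fprime}. Finally, \eqref{eq:Fprime} allows us to differentiate $t\mapsto\mathcal F(u+t\xi)$ under the integral for $\xi\in\CC_c^\infty(\Omega,\bb R^N)$, which gives \eqref{eq:EL}.
\end{proof}

In the next two lemmas $u$ is a minimiser and $\B_1\subset\Omega$.

\subsection{A Caccioppoli-type inequality}

We replace $u$ by $u^\rho$ on a small ball, gluing the two maps across an annulus of width $\rho$. By Lemma \ref{lem:moll}, the cost of gluing is comparable to the energy near that annulus, which is small if the annulus is well chosen.

\begin{lem}\label{lem:cacc}
Let $0<\sigma\le\frac16$, let $m\ge1$ be an integer, and put
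\[
  \rho=\sigma/m,\qquad z=\nabla^ku^\rho(0),\qquad\Theta=\sigma\sup_{\B_{3\sigma}}\abs{\nabla^{k+1}u^\rho}.
\]
If $\abs z\le M$, then
\[
  \int_{\B_\sigma}\Phi(\abs{\nabla^ku-z})\dd x\le C\sigma^n\Phi(\Theta)+\frac Cm\int_{\B_1}\Phi(\abs{\nabla^ku-z})\dd x .
\]
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $u^\rho$ of order $k$ at $0$, and put $w=u-P$. Then $\nabla^kw=\nabla^ku-z$ and $w^\rho=u^\rho-P$, so $\abs{\nabla^jw^\rho}\le C\sigma^{k-j}\Theta$ on $\B_{3\sigma}$ for $j\le k$. With a cut-off $\chi$ between $\B_{2\sigma}$ and $\B_{3\sigma}$, the map $q=\chi w^\rho$ therefore satisfies $\abs{\nabla^kq}\le C\Theta$.

Put $g=\Phi(\abs{\nabla^kw})+\Phi(S_\rho\abs{\nabla^kw})$, and divide $\B_{2\sigma}\setminus\B_\sigma$ into $m$ annuli of width $\rho$. By \eqref{eq:S} one of them, say $A=\B_{s+\rho}\setminus\B_s$, satisfies
\begin{equation}\label{eq:annulus}
  \int_Ag\dd x\le\frac1m\int_{\B_{2\sigma}}g\dd x\le\frac2m\int_{\B_1}\Phi(\abs{\nabla^kw})\dd x .
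\end{equation}
Take a cut-off $\zeta$ between $\B_s$ and $\B_{s+\rho}$ and set
\begin{equation}\label{eq:xi}
  \xi=\zeta(u-u^\rho)=\zeta(w-w^\rho).
\end{equation}
Lemma \ref{lem:moll} gives $\Phi(\abs{\nabla^k\xi})\le Cg$, so Remark \ref{rem:density} applies to $\xi$ and to $q+\xi$. On $\B_s\supset\B_\sigma$ we have $q+\xi=w$. Hence Lemma \ref{lem:F}\ref{Fa} and the inequality $\mathcal F(u)\le\mathcal F(u-\xi)$ give, respectively,
\begin{align*}
  c\int_{\B_\sigma}\Phi(\abs{\nabla^kw})\dd x&\le\int_{\B_{3\sigma}}F_z(\nabla^k(q+\xi))\dd x,\\
  0&\le\int_{\B_{3\sigma}}F_z(\nabla^k(w-\xi))-F_z(\nabla^kw)\dd x .
\end{align*}
Add these, and consider the resulting integrand
\[
  I=F_z(\nabla^k(q+\xi))+F_z(\nabla^k(w-\xi))-F_z(\nabla^kw).
\]
On $\B_s$ we have $q+\xi=w$ and $w-\xi=q$, while outside $\B_{s+\rho}$ we have $\xi=0$. In both regions $I=F_z(\nabla^kq)\le C\Phi(\Theta)$. On $A$, Lemma \ref{lem:F}\ref{Fa} gives $I\le C(\Phi(\Theta)+g)$. Integrating and using \eqref{eq:annulus} completes the proof.
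\end{proof}

\subsection{Regularity of the mollified minimiser}

The error made in linearising \eqref{eq:EL} is small in $\LL^1$. After mollification it is small in every norm.

\begin{lem}\label{lem:smooth}
For each $0<\rho\le\frac16$ there is $\eps_\rho\in(0,1]$, depending also on $M$ but not on $u$, with the following property. If $\abs{z_0}\le M$ and $\fint_{\B_1}\Phi(\abs{\nabla^ku-z_0})\dd x\le E\le\eps_\rho$, then
\[
  \norm{\nabla^ku^\rho-z_0}_{\CC^1(\B_{1/2})}\le C\sqrt E,
\]
where $C$ does not depend on $\rho$.
\end{lem}

\begin{proof}
Put $U=\nabla^ku-z_0$, $\bb A=F''(z_0)$ and $H=\bb AU-F_{z_0}'(U)$. Since $H$ differs from $\bb A\nabla^ku-F'(\nabla^ku)$ by a constant, \eqref{eq:EL} says that $Lu=\sum_{\abs\beta=k}\D^\beta H_\beta$. By \eqref{eq:jensen} and Lemma \ref{lem:F}\ref{Fc},
\[
  \fint_{\B_1}\abs U\dd x\le\sqrt E,\qquad\fint_{\B_1}\abs H\dd x\le\tau\sqrt E+C_\tau E .
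\]
Each component $v=U_\gamma^\rho$ of $U^\rho=\nabla^ku^\rho-z_0$ solves $Lv=\sum_{\abs\beta=k}\D^{\beta+\gamma}H_\beta^\rho$ in $\B_{3/4}$. Letting all derivatives fall on the kernel, we have
\[
  \norm v_{\LL^1(\B_{3/4})}\le C\norm U_{\LL^1(\B_1)},\qquad
  \norm{Lv}_{\CC^n(\B_{3/4})}\le C\rho^{-2n-2k}\norm H_{\LL^1(\B_1)} .
\]
Lemmas \ref{lem:linear} and \ref{lem:F}\ref{Fb} now yield
\[
  \norm v_{\CC^1(\B_{1/2})}\le C\sqrt E\,\Big(1+\rho^{-2n-2k}\big(\tau+C_\tau\sqrt E\big)\Big).
\]
Choose $\tau=\rho^{2n+2k}$, and then $\eps_\rho\le1$ with $C_\tau\sqrt{\eps_\rho}\le\tau$.
\end{proof}

\subsection{Excess decay estimate}

For $\B_r(x)\subset\Omega$ and $z\in\bb M_k$ we write
\[
  \Ex(x,r,z)=\fint_{\B_r(x)}\Phi(\abs{\nabla^ku-z})\dd y .
\]

\begin{lem}\label{lem:decay}
For $M>0$ and $\alpha\in(0,1)$ there are $\sigma,\eps_0\in(0,1)$ with the following property. If $u$ is a minimiser, $\abs{z_0}\le M$ and $\Ex(x,r,z_0)\le E\le\eps_0$, then some $z_1\in\bb M_k$ satisfies
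\[
  \abs{z_1-z_0}\le C\sqrt E,\qquad\Ex(x,\sigma r,z_1)\le\sigma^{2\alpha}E .
\]
\end{lem}

\begin{proof}
Replacing $u$ by $r^{-k}u(x+r\,\cdot\,)$, we may assume $\B_r(x)=\B_1$. Let $\sigma\le\frac16$ be the reciprocal of an integer, and put $m=\sigma^{-n-2}$, $\rho=\sigma/m$ and $z_1=\nabla^ku^\rho(0)$. If $\eps_0\le\eps_\rho$, then Lemma \ref{lem:smooth} gives, with $\Theta$ as in Lemma \ref{lem:cacc},
\[
  \abs{z_1-z_0}\le C_0\sqrt E,\qquad\Theta\le C_0\sigma\sqrt E .
\]
We also require $C_0^2\eps_0\le1$. Then $\abs{z_1}\le M+1$, $\Phi(\Theta)\le C\sigma^2E$ and $\Ex(0,1,z_1)\le CE$. Lemma \ref{lem:cacc}, with $M+1$ in place of $M$, shows that
\[
  \Ex(0,\sigma,z_1)\le C\sigma^2E+\frac{C}{m\sigma^n}E\le C_1\sigma^2E .
\]
Neither $C_0$ nor $C_1$ depends on $\sigma$. So we first fix $\sigma$ with $C_1\sigma^2\le\sigma^{2\alpha}$, which determines $\rho$, and then fix $\eps_0$.
\end{proof}

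It remains to run the usual Campanato iteration.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here constants may also depend on $\alpha$. Take $\sigma,\eps_0$ from Lemma \ref{lem:decay} for $M+1$ and $\alpha$, and put $z_0=(\nabla^ku)_{\B_R(x_0)}$. By \eqref{eq:small} and \eqref{eq:equiv}, every $x\in\B_{R/2}(x_0)$ satisfies $\Ex(x,R/2,z_0)\le C\eps=:E$. If $E\le\eps_0$, repeated use of Lemma \ref{lem:decay} produces $z_i=z_i(x)$ with
\[
  \Ex(x,\sigma^iR/2,z_i)\le\sigma^{2\alpha i}E,\qquad\abs{z_{i+1}-z_i}\le C\sigma^{\alpha i}\sqrt E,
\]
for as long as $\abs{z_i}\le M+1$. We take $\eps$ so small that also $C\sqrt E\sum_{i\ge0}\sigma^{\alpha i}\le1$, and then the process never stops. Thus $z_i$ converges to some $z(x)$, with $\abs{z_i-z(x)}\le C\sigma^{\alpha i}\sqrt\eps$. Comparing $r$ with the nearest larger radius $\sigma^iR/2$ and using \eqref{eq:jensen}, we obtain
\[
  \fint_{\B_r(x)}\abs{\nabla^ku-z(x)}\dd y\le C\sqrt\eps\,(r/R)^\alpha\qquad(0<r\le R/2).
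\]
In particular $z=\nabla^ku$ almost everywhere. If $x,x'\in\B_{R/2}(x_0)$ and $0<r=\abs{x-x'}\le R/4$, then averaging over $\B_r(x)\subset\B_{2r}(x')$ gives
\[
  \abs{z(x)-z(x')}\le C\sqrt\eps\,(\abs{x-x'}/R)^\alpha .
\]
For $r>R/4$ the same bound follows from $\abs{z-z_0}\le C\sqrt\eps$. Hence $\nabla^ku\in\CC^{0,\alpha}(\B_{R/2}(x_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Let $x\in\Omega_0$. By \eqref{eq:equiv} there is $M$ such that, for any $\eps>0$, condition \eqref{eq:small} holds on all sufficiently small balls centred at $x$. So for each $\alpha$ the map $u$ is $\CC^{k,\alpha}$ near $x$. Any open set on which $\nabla^ku$ is continuous lies in $\Omega_0$, so $\Omega_0$ is open.

For almost every $x$, Lebesgue's differentiation theorem applies to $\Phi(\abs{\nabla^ku-z})$ for all $z$ in a countable dense set. For such $x$ and $z$ we have
\[
  \limsup_{r\to0}\Ex(x,r,\nabla^ku(x))\le C\Phi(\abs{\nabla^ku(x)-z}),
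\]
so the left side is zero. By \eqref{eq:jensen} the means $(\nabla^ku)_{\B_r(x)}$ converge to $\nabla^ku(x)$, and \eqref{eq:equiv} shows that $x\in\Omega_0$.
\end{proof}

\section{Extension to strong local minimisers}

Partial regularity for strong local minimisers originates with \textsc{Kristensen \& Taheri} \cite{KT}, and the Orlicz version is \cite[Theorem 4.2]{Irving}. Since we tested minimality against just one non-smooth variation, that result needs no separate argument beyond checking that this variation is small.

\begin{thm}\label{thm:local}
Assume Hypotheses \ref{hyp:F}. Let $u\in\WW^{k,\varphi}(\Omega,\bb R^N)$, $x_0\in\Omega$ and $\delta>0$, and suppose that one of the following holds.
\begin{enumerate}[label=(\roman*)]
  \item\label{case1} For some $N$-function $\psi$, \eqref{eq:min} holds for all $\xi\in\CC_c^\infty(\Omega,\bb R^N)$ with $\int_\Omega\psi(\abs{\nabla^k\xi})\dd x<\delta$. Moreover $\psi(t\abs{\nabla^ku})\in\LL^1_{\mathrm{loc}}(\Omega)$ for all $t>0$.
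  \item\label{case2} \eqref{eq:min} holds for all $\xi\in\CC_c^\infty(\Omega,\bb R^N)$ with $\norm{\nabla^k\xi}_{\LL^\infty}<\delta$. Moreover there is $\delta_1<\delta$ such that $\norm{\nabla^ku-(\nabla^ku)_B}_{\LL^\infty(B)}\le\delta_1$ for all balls $B$ in some neighbourhood of $x_0$.
\end{enumerate}
Then for $M>0$ and $\alpha\in(0,1)$ there are $\eps,R_0>0$ such that \eqref{eq:small} with $R<R_0$ implies $u\in\CC^{k,\alpha}(\B_{R/2}(x_0),\bb R^N)$.
\end{thm}

\begin{proof}
Small multiples of any test function are admissible, so \eqref{eq:EL} holds. Otherwise minimality was used only for the variation \eqref{eq:xi}, on balls $B\subset\B_{R_0}(x_0)$ in the proof of Lemma \ref{lem:decay}. The approximation in Remark \ref{rem:density} increases neither $\int\psi(\abs{\nabla^k\xi})\dd x$ nor $\norm{\nabla^k\xi}_{\LL^\infty}$. It therefore suffices to show that \eqref{eq:xi} satisfies the relevant smallness condition.

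In case \ref{case1}, apply Lemma \ref{lem:moll} with $w=u$, followed by \eqref{eq:S}. In the original variables this gives
\[
  \int_\Omega\psi(\abs{\nabla^k\xi})\dd x\le\int_{\B_{R_0}(x_0)}\psi(C\abs{\nabla^ku})\dd x,
\]
which is less than $\delta$ if $R_0$ is small.

In case \ref{case2}, take $\B_{R_0}(x_0)$ inside the given neighbourhood and rescale $B$ to $\B_1$. Subtract a polynomial of degree at most $k$ from $u$ to obtain $w$ with $\nabla^kw=\nabla^ku-(\nabla^ku)_{\B_1}$; this does not change $\xi$. Then $\abs{\nabla^kw}\le\delta_1$, and $\fint_{\B_1}\abs{\nabla^kw}\dd x\le2\sqrt{\eps_0}$ by \eqref{eq:jensen}. Lemma \ref{lem:moll} yields
\[
  \norm{\nabla^k\xi}_{\LL^\infty}\le\delta_1+C\int_0^1\min\big\{\delta_1,\,2(t\rho)^{-n}\sqrt{\eps_0}\big\}\dd t .
\]
Since $\rho$ is fixed before $\eps_0$, the right side is less than $\delta$ once $\eps_0$ is small.
\end{proof}

\end{document}
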